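\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bch}{\overline{\operatorname{ch}}}
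\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[P=W for del Pezzo surfaces]{A P=W theorem for the moduli spaces of 1-dimensional sheaves on del Pezzo surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of stable 1-dimensional sheaves in an ample class $\beta$ on a del Pezzo surface, in the coprime case. The ``P=C'' conjecture for $M$ was modelled on ``P=W'', but no space was known to play the role of the character variety. We construct one. The manifold $M$ is a component of the unitary locus in a moduli space of stable $\PGL_r$-bundles on a maximally degenerating real K3 surface. In all degrees, the perverse filtration of $M$ is the restriction of the monodromy weight filtration on the tautological ring of that space. If $\beta$ is not divisible by 2, the spaces of bundles are compact hyperk\"ahler manifolds and the filtration is that of their limit mixed Hodge structure. We also show that for $\p^2$, in every degree $d\geq 3$, no complex variety with the cohomology ring of $M$ can satisfy P=W.
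\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Perverse filtration and weight filtration.}
Let $\pi:M\ra B$ be a surjective morphism of smooth complex projective varieties, with all fibers of dimension $g$. The \emph{perverse filtration}
\[P_kH^m(M):=\operatorname{Im}\big\{\mathbb{H}^m(B,{}^p\tau_{\leq \dim B+k}R\pi_*\bq_M)\ra H^m(M)\big\}\]
satisfies $P_{-1}=0$ and $P_{2g}=H^*(M)$.

A nilpotent operator $N$ on a group $H^m$ of degree $m$ has a \emph{weight filtration}. It is the unique increasing filtration $W_\bullet$ with $NW_j\subset W_{j-2}$ and $N^j:\operatorname{Gr}^W_{m+j}\xrightarrow{\sim}\operatorname{Gr}^W_{m-j}$. When $N$ is the logarithm of the monodromy of a degeneration, this is the weight filtration of the limit mixed Hodge structure.

\subsection{Motivation and the main result.}
A moduli space of Higgs bundles is diffeomorphic to a character variety. The ``P=W'' theorem, conjectured in \cite{CHM} and proved in \cite{HMMS,MS}, says that this diffeomorphism takes the perverse filtration of the Hitchin map to the weight filtration.

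Let $S$ be a del Pezzo surface, let $\beta$ and $H$ be ample classes, and let $\chi$ be coprime to $H\cdot\beta$. The moduli space $M=M(\beta,\chi)$ of $H$-stable 1-dimensional sheaves with these invariants is a connected smooth projective variety of dimension $n:=\beta^2+1$. We write $M(d,\chi)$ when $S=\p^2$ and $\beta$ has degree $d$. The Hilbert-Chow morphism $\pi:M\ra|\beta|$ defines a perverse filtration, whose graded dimensions are the refined BPS invariants of the local surface.

The map $\pi$ is not Lagrangian, and Yuan \cite[\S1.2]{Yu} asks whether P=W has an analog for it. Kononov-Pi-Shen \cite{KPS} proposed to replace $W$ by the Chern filtration $C$, which is defined by tautological classes. For $\p^2$, Yuan \cite{Yu} proved P=C on $H^{*\leq4}$. On $H^{*\leq 2d-4}$, one inclusion was proved in \cite{MSY} and the equality in \cite{PSSZ}. The conjecture was extended to all degrees in \cite{KLMP}, and Zhao \cite{Zh} has proved it for all del Pezzo surfaces.

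However, $C$ is defined on $M$ itself, so P=C involves neither a second space nor weights. As Zhao points out in \cite[\S1]{Zh}, it is not known what should take the place of the character variety. This paper gives an answer.

By a \emph{real degeneration of type III} we mean a smooth family $\{Y_t\}$ of K3 surfaces over a punctured disc $\Delta^*$, with a polarization $h$, such that
\begin{itemize}
\item the total space has an antiholomorphic involution $\sigma$ covering $t\mapsto\bar t$, with $\sigma^*h=-h$;
\item the monodromy is unipotent, and its logarithm $N$ has $N^2\neq0$.
\end{itemize}
Let $\sP$ be a topological $\operatorname{PU}(r)$-bundle on a fiber, whose isomorphism class is invariant under the monodromy and $\sigma$. Let $\mn_t$ be the moduli space of $h$-stable $\PGL_r$-bundles on $Y_t$ of topological type $\sP$. It is a smooth quasi-projective symplectic variety. Let $R^*(\mn_t)\subset H^*(\mn_t)$ be the subring generated by the K\"unneth components of the characteristic classes of the universal bundle. For real $t$, we define the \emph{unitary locus}
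\[\mn_t^{u}:=\{E\in\mn_t\mid \sigma^*\overline{E}^{\vee}\cong E\}.\]
It is the real locus of $\mn_t$ for the real structure that comes from the compact form of $\PGL_r$. Our main result is the following.

\begin{thm}[\S\ref{proof}]\label{main}
For every $(S,\beta,H,\chi)$ as above, there are a real degeneration of type III and a bundle $\sP$ such that the following hold for all small $t>0$.
\begin{enumerate}
\item $M(\beta,\chi)$ is diffeomorphic to a connected component of $\mn_t^u$.
\item $N$ induces a nilpotent derivation of $R^*(\mn_t)$. For its weight filtration and for all $k,m$ we have
\[P_kH^m(M)=W_{2k}R^m(\mn_t)\big|_M=W_{2k+1}R^m(\mn_t)\big|_M.\]
\item Assume $\beta\notin 2\Pic(S)$. Then the $\mn_t$ form a smooth proper family over $\Delta^*$ of projective hyperk\"ahler manifolds of $K3^{[n]}$-type. Moreover $R^*(\mn_t)=H^*(\mn_t)$, and $W$ is the weight filtration of the limit mixed Hodge structure of this family.
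\end{enumerate}
\end{thm}

One might hope for a complex variety homotopy equivalent to $M$ instead of a real locus. The next result rules this out.

\begin{thm}[\S\ref{nocx}]\label{neg}
Let $d\geq3$ and $(d,\chi)=1$. The perverse filtration on $H^*(M(d,\chi),\bc)$ has no multiplicative splitting. In particular, there is no complex algebraic variety $V$ with an isomorphism of graded rings $H^*(V)\cong H^*(M(d,\chi))$ taking $W_{2k}=W_{2k+1}$ to $P_k$ for all $k$.
\end{thm}

The case $d=3$ is known, see \cite{KLMP} and \cite[\S1]{Zh}. The failure of multiplicative splittings for other families of compactified Jacobians is studied in \cite{MSY2}.

The proof of Theorem \ref{main} follows the pattern of non-abelian Hodge theory. We pull the sheaves back to a K3 double cover, and turn them into stable vector bundles by a Fourier-Mukai transform along an elliptic fibration. We then solve the anti-self-duality equations and rotate the complex structure. The covering involution becomes a real structure, and shrinking the elliptic fibers becomes a degeneration of type III. The main point is to choose the transform so that \emph{every} sheaf in $M$ becomes a slope stable bundle, including those with reducible or non-reduced support. For this we use a twisted partner that parametrizes bundles of large rank on the fibers.

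The closest earlier result is the P=W theorem of Harder-Li-Shen-Yin \cite{HLSY} for Lagrangian fibrations of compact hyperk\"ahler manifolds. Our period map has the same form as in \cite{HLSY,Sol}; compare also \cite{GW}. Several other ingredients are borrowed.
\begin{itemize}
\item Rotating an antisymplectic involution into a real structure is Donaldson's trick \cite{DIK}. It is applied to moduli of sheaves in \cite{FJM}.
\item Moduli of sheaves on $\p^2$ occur as fixed components of such involutions in \cite{FMOS}.
\item The stability proof adapts the spectral construction of \cite{FMW}. The use of a twisted partner comes from \cite{MYY,BM}.
\item The weights of tautological classes are read off as in \cite{Sh}.
\end{itemize}

\begin{rem}\rm
Theorem \ref{main}(2) uses Zhao's P=C theorem and does not reprove it. The degeneration depends on auxiliary choices. If $\beta\in2\Pic(S)$, then $\mn_t$ need not be compact, and we claim nothing about classes outside $R^*(\mn_t)$.
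\end{rem}

\subsection{The plan of the paper.}
In \S2 we restate P=C in the form we need, and deduce Theorem \ref{neg} from an intersection number. In \S3 we embed $M$ in a moduli space of stable bundles on a K3 surface. In \S4 we construct the degeneration and prove Theorem \ref{main}. The intersection number is computed in the appendix.

\subsection{Notations \& Conventions.}
\begin{itemize}
\item Cohomology has $\bq$-coefficients unless others are indicated. We write $[x]_j$ for the component of $x$ in $H^j$.
\item On a K3 surface, $v(G)=\ch(G)\sqrt{\td}$ is the Mukai vector and $\pt=(0,0,1)$. The Mukai pairing is $\langle(r,c,s),(r',c',s')\rangle=cc'-rs'-r's$, that is, $\langle x,x'\rangle=-\int x^\vee x'$. A 1-dimensional sheaf has $v(G)=(0,c_1(G),\chi(G))$.
\item For $a,b\in H^2$ of a K3 surface, $a\wedge b$ is the operator $x\mapsto(x\cdot a)b-(x\cdot b)a$ on $H^2$, extended by zero to $H^0\oplus H^4$.
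\item We refer to \cite{Hu} for the Torelli theorems.
\end{itemize}

\section{The cohomology ring of $M(\beta,\chi)$ and the P=C theorem.}

\subsection{The Chern filtration.}
Let $\F$ be a universal sheaf on $S\times M$. For $\gamma\in H^{2j}(S)$ put
\[c_s(\gamma):=\int_S\gamma\cdot\big[\ch(\F)e^{\alpha_S+\alpha_M}\big]_{2s+2}\in H^{2(s+j-1)}(M),\]
where $\alpha_S\in\bq\beta$ and $\alpha_M\in H^2(M)$ are determined by $c_1(1)=c_1(\beta)=0$. Let $C_kH^*(M)$ be the span of the products $\prod c_{s_i}(\gamma_i)$ with $\sum s_i\leq k$.

\begin{thm}[Theorem 1.2 in \cite{Zh}]\label{pc}
We have $P_kH^m(M)=C_kH^m(M)$ for all $k,m$.
\end{thm}

We will meet a different normalization of $\F$. Define the \emph{level} $\varepsilon(x)$ of $x\in H^*(S)$ to be $-1$ if $x\in H^4$, to be $0$ if $x\in H^{\geq2}\setminus H^4$, and to be $1$ otherwise. For $\alpha\in H^2(M)$ put
\[t^\alpha_m(x):=\Big[\int_Sx\cdot\ch(\F)e^{\alpha}\Big]_{2m}.\]
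Let $C^\alpha_k$ be the span of the products $\prod t^\alpha_{m_i}(x_i)$ with $m_i\geq1$ and $\sum(m_i+\varepsilon(x_i))\leq k$. Call $\alpha$ \emph{admissible} if $t^\alpha_1(x_0)=0$ for some $x_0\in H^{\geq2}(S)$ with $[x_0]_2\cdot\beta\neq0$.

\begin{lemma}\label{norm}
If $\alpha$ is admissible, then $C^\alpha_\bullet=P_\bullet$.
\end{lemma}
\begin{proof}
We have $t^{\alpha_M}_m(e^{\alpha_S}\gamma)=c_{m+1-j}(\gamma)$ for $\gamma\in H^{2j}(S)$. So $\alpha_M$ is admissible, and $C^{\alpha_M}_\bullet=C_\bullet=P_\bullet$. By symmetry it suffices to show $C^{\alpha'}_\bullet\subset C^\alpha_\bullet$ whenever $\alpha'=\alpha+\eta$ is admissible. We have
\[t^{\alpha'}_m(x)=\sum_{i=0}^m\frac{\eta^i}{i!}\,t^\alpha_{m-i}(x).\]
Taking $m=1$ and $x=x_0$ gives $\eta=-t^\alpha_1(x_0)/([x_0]_2\cdot\beta)\in C_1^\alpha$. The number $t^\alpha_0(x)$ vanishes when $\varepsilon(x)=-1$, because $\F$ has rank zero. Hence every term of the sum lies in $C^\alpha_{m+\varepsilon(x)}$.
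\end{proof}

\begin{rem}\label{deform}\rm
Under a small deformation of $S$, the spaces $M$ form a smooth projective family with a universal sheaf. The classes $c_s(\gamma)$ are flat, so $P_\bullet$ is locally constant by Theorem \ref{pc}. Thus we may replace $S$ by a small deformation when proving Theorem \ref{main}.
\end{rem}

\subsection{Non-existence of a multiplicative splitting.}\label{nocx}
Let $S=\p^2$, let $H$ be the class of a line, and let $g=\binom{d-1}2$. Denote by $\xi$ the hyperplane class of $|dH|$ and its pullbacks. Let $p:S\times M\ra M$ be the projection. The class $-c_1(Rp_*\F(jH))$ is a polynomial in $j$. Let $\vartheta\in H^2(M)$ be its value at $j=-\chi/d$. It restricts to the principal polarization on a smooth fiber. For $d\geq3$, the classes $\xi,\vartheta$ form a basis of $H^2(M)$, see \cite{PS}.

\begin{lemma}\label{vol}
For $d\geq4$, the coefficient of $\xi^2$ in $\log\pi_*(e^\vartheta)$ is $\frac{d-1}{160}$.
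\end{lemma}
This is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{neg}]
Suppose that a multiplicative splitting exists. Since $P_1H^2(M,\bc)=\bc\xi$, some class $\vartheta+a\xi$ has pure weight 2. All weights are at most $2g$, so $(\vartheta+a\xi)^{g+1}=0$.

For $d=3$ this is impossible: $M$ is a $\p^8$-bundle over $\p^2$, so $\operatorname{Sym}^2H^2\ra H^4$ is injective. For $d\geq4$ we get $\pi_*(e^{\vartheta+a\xi})=1$. Hence $\log\pi_*(e^\vartheta)=-a\xi$, contradicting Lemma \ref{vol}.

The last assertion follows because Deligne's splitting of the mixed Hodge structure on $H^*(V,\bc)$ is multiplicative.
\end{proof}

\section{Some properties of sheaves on the K3 double cover.}

\subsection{Pullbacks of stable sheaves.}
Let $D$ be a $\bq$-divisor on a surface. For a sheaf $G$ of dimension at most one, put
\[\chi_D(G):=\chi(G)-D\cdot c_1(G).\]
Call $G$ \emph{$D$-stable} if $\chi_D(G)=0$ and $\chi_D(G')<0$ for all subsheaves $0\neq G'\neq G$. For ample $D$ this is the usual stability, with slope 1. Tensoring by a line bundle $L$ replaces $D$ by $D+L$.

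Let $\psi:\wS\ra S$ be the blow-up of a point if $S=\p^2$, and the identity otherwise. Then $\wS$ is a del Pezzo surface with a conic bundle $\wS\ra\p^1$. Let $e$ be the fiber class and let $K=K_{\wS}$. We write $\beta$ also for $\psi^*\beta$.

\begin{lemma}\label{blow}
There is a $\bq$-divisor $D_0$ on $\wS$ such that $\psi^*F$ is $D_0$-stable for all $F\in M$.
\end{lemma}
\begin{proof}
If $\wS=S$, take $D_0=\frac{\chi}{H\cdot\beta}H$. Otherwise let $H$ be the class of a line, let $\mathsf E$ be the exceptional curve, and take $D_0=\frac\chi dH-\lambda\mathsf E$ with $0<\lambda\ll1$.

A two-term locally free resolution of $F$ stays exact on $\wS$. So $\psi^*F=L\psi^*F$ is pure and $R\psi_*\psi^*F=F$. Let $0\neq A\subsetneq\psi^*F$. There are only finitely many possible classes $c_1(A)$, and $\chi(A)\leq\chi(\psi_*A)$.

If $0<H\cdot c_1(A)<d$, then $\chi(A)\leq\frac\chi dH\cdot c_1(A)-\frac1d$ by the stability of $F$.

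If $H\cdot c_1(A)=0$, then $\psi_*A=0$ by the purity of $F$. So $\chi(A)\leq0<D_0\cdot c_1(A)$.

If $H\cdot c_1(A)=d$, the quotient $Q=\psi^*F/A$ has $R^1\psi_*Q=0$, and $\psi_*Q$ is nonzero of finite length. So $\chi(Q)\geq1>D_0\cdot c_1(Q)$.

In each case $\chi_{D_0}(A)<0$ for small $\lambda$.
\end{proof}

Fix a sufficiently ample line bundle $L$ on $\wS$. Put $\wF:=\psi^*F\otimes L$ and $D_1:=D_0+L$. Let $f:X\ra\wS$ be the double cover branched along a smooth curve in $|-2K|$. Then $X$ is a K3 surface, and the covering involution $\iota$ is antisymplectic. The branch curve is connected, so every $\iota$-invariant class in $H^2(X,\bz)$ lies in $f^*\Pic(\wS)$. Put
\[G_F:=f^*\wF,\qquad D:=f^*(D_1+K/2).\]
The divisor $D$ is ample.

\begin{lemma}\label{cover}
Each $G_F$ is $D$-stable. Moreover $\Hom(G_F,G_{F'})=\Hom(F,F')$, and $\Ext^1(F,F)\ra\Ext^1(G_F,G_F)$ is injective.
\end{lemma}
\begin{proof}
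We have $f_*G_F=\wF\oplus(\wF\otimes K)$. Suppose $I\neq0$ is the image of a map $\wF\ra\wF'\otimes K$. Then $\chi_{D_1}(I)\geq0$, so $\chi_{D_1}(I\otimes K^{-1})>0$. This contradicts the stability of $\wF'$. The statements on $\Hom$ and $\Ext^1$ now follow by adjunction. In particular $G:=G_F$ is simple.

Let $G'\subset G$ be $\iota$-invariant. Then $f_*G'=A\oplus(B\otimes K)$ with $A\subset B\subset\wF$, and
\[\chi_D(G')=\chi_{D_1}(A)+\chi_{D_1}(B)+\tfrac12K\cdot c_1(B/A)\leq0.\]
Equality holds exactly for $G'=0$ and $G'=G$. For an arbitrary subsheaf,
\[2\chi_D(G')=\chi_D(G'\cap\iota^*G')+\chi_D(G'+\iota^*G')\leq0.\]
Equality forces $G'=0$, $G'=G$ or $G=G'\oplus\iota^*G'$. The last case is excluded because $G$ is simple.
\end{proof}

\subsection{The choice of the K3 surface.}
Put $b:=f^*\beta$ and $\varphi:=f^*e$. The class $\varphi$ is the fiber class of an elliptic fibration $X\ra\p^1$. Put
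\[\ell:=\varphi\cdot b\geq2,\qquad v:=v(G_F)=(0,b,D\cdot b).\]
For $G'\subset G_F$, the class $f_*c_1(G')$ lies in a finite set, which does not change when $\wS$ is deformed. So Lemma \ref{cover} remains true if we move $D$ slightly in $f^*\Pic(\wS)_\bq$, keeping $D\cdot b$ fixed. We do this to arrange the following.
\begin{enumerate}
\item[(D1)] The denominator $q$ of $D\cdot\varphi$ satisfies $q>\ell n$.
\item[(D2)] $qD\cdot f^*c\notin\bz$ for all $c\in\Pic(\wS)$ with $c\cdot e=0$ and $c^2=-1$.
\end{enumerate}
Condition (D2) can be achieved after (D1), since these classes $c$ are finite in number modulo $e$ and do not lie in the span of $\beta$ and $e$. Define
\[u:=(0,q\varphi,qD\cdot\varphi),\qquad r:=\langle u,v\rangle=q\ell,\qquad C_0:=2r^2(\beta^2+r^2).\]
The vector $u$ is primitive and isotropic. Since $b$ is nef and $q\ell>b^2$,
\begin{equation}\label{noteff}
b-q\varphi\text{ is neither effective nor zero.}
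\end{equation}

The small deformations of $(X,\iota)$ are parametrized by the periods in the anti-invariant part of $H^2(X,\bc)$. Their quotients are small deformations of $\wS$. The periods whose real and imaginary parts span a rational plane are dense. The hyperplanes orthogonal to nonzero anti-invariant integral classes of square $\geq-4C_0$ are locally finite. So by Remark \ref{deform} we may assume:
\begin{enumerate}
\item[(X1)] $X$ has Picard rank 20.
\item[(X2)] $\Pic(X)$ has no nonzero anti-invariant class of square $\geq-4C_0$.
\end{enumerate}

\begin{lemma}\label{ugen}
Every $D$-semistable sheaf with Mukai vector $u$ is stable.
\end{lemma}
\begin{proof}
A stable factor has Mukai vector $(0,c,D\cdot c)$, with $c\cdot\varphi=0$ and $c^2\geq-2$. The invariant part of $c$ is orthogonal to $\varphi$, so it has square $\leq0$. Hence $(c-\iota c)^2\geq-8$, and $c$ is invariant by (X2). Write $c=f^*c'$, so that $(c')^2\in\{0,-1\}$. Since $D\cdot c\in\bz$, condition (D2) gives $(c')^2=0$. Thus $c=j\varphi$, and $q$ divides $j$.
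\end{proof}

\subsection{To relate $M(\beta,\chi)$ to projective bundles.}\label{FM}
Let $Y$ be the moduli space of $D$-stable sheaves on $X$ with Mukai vector $u$. By Lemma \ref{ugen} and \cite{Mu,Ca,Yo1,Yo2}, it is a projective K3 surface. It has a twisted universal sheaf $\U$, and
\[\Phi:=R\mathcal{H}om_{X\times Y/Y}(\U,-)[1]\]
is an equivalence from $D^b(X)$ to the derived category of twisted sheaves on $Y$. Each $\U_y$ lies on a single fiber of $X\ra\p^1$, which gives a fibration $Y\ra\p^1$. Pullback by $\iota$ is an involution of $Y$, again denoted by $\iota$.

By Serre duality, if a sheaf $G$ satisfies
\begin{equation}\label{van}
\Hom(\U_y,G)=\Hom(G,\U_y)=0\quad\text{for all }y\in Y,
\end{equation}
then $\Phi(G)$ is a twisted vector bundle. The sheaves $G_F$ and $\U_y$ are $D$-stable and not isomorphic. So
\[E_F:=\Phi(G_F)\]
is a twisted vector bundle of rank $r$. Since $(\iota\times\iota)^*\U$ is again a twisted universal sheaf,
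\begin{equation}\label{inv}
\iota^*\p(E_F)\cong\p(E_F).
\end{equation}
Let $\sP$ be the topological $\operatorname{PU}(r)$-bundle underlying $\p(E_F)$. It does not depend on $F$. It is determined by its class in $H^2(Y,\bz/r)$ and its characteristic number in $H^4(Y)$. Fix a lift $w\in H^2(Y,\bz)$ of the former.

We use twisted Mukai vectors in the following form, see \cite{HS,Yo1}. Consider any projective K3 structure on the oriented 4-manifold $Y$, and the Brauer class defined by $w/r$. A twisted sheaf $E$ has a Mukai vector
\[\bar v(E)\in\Lambda:=e^{-w/r}H^*(Y,\bz),\]
which is a rational Hodge class. A stable sheaf has $\bar v(E)^2\geq-2$. Stable $\PGL_r$-bundles of type $\sP$ are the same as slope stable twisted vector bundles with Mukai vector
\[\hv:=(r,0,-\beta^2/r).\]
Their moduli space is smooth of dimension $\hv^2+2=2n$. It has a universal $\PGL_r$-bundle, since these bundles have no automorphisms on a simply connected surface.

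On $Y$ itself, $\Phi$ induces a Hodge isometry
\[\kappa:H^*(X,\bz)\xrightarrow{\sim}\Lambda,\qquad\kappa(v)=\hv,\qquad\kappa(u)=-\pt.\]
It identifies $u^\perp/\bz u$ with $H^2(Y,\bz)$, compatibly with $\iota$. Hence $\iota$ is antisymplectic on $Y$, and $Y$ has Picard rank 20. The vectors $\pt$ and $(1,D,0)$ are orthogonal to $u$ and $v$. So
\[\hp:=\kappa(\pt),\qquad A:=-\kappa(1,D,0)\]
are $\iota$-invariant classes in $H^2(Y)$, with $\hp^2=0$ and $A\cdot\hp=1$.

For general $x\in X$, the object $\Phi(\mo_x)$ is a sheaf supported on a general fiber of $Y\ra\p^1$. So $\hp$ is a positive integral multiple of the fiber class.

The ample line bundle in Simpson's construction \cite{Si} of $Y$ is the determinant bundle of a combination of powers of the polarization. The Mukai vector of this combination is orthogonal to $u$, so it lies in the span of $(1,D,0)$ and $\pt$. Thus the span of $A$ and $\hp$ contains an ample class. It follows that $A+s\hp$ is ample for $s\gg0$.

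\begin{prop}\label{stab}
Let $A'\in\Pic(Y)_\bq$ be sufficiently close to $A$. Then for $s\gg0$, all the bundles $E_F$ are slope stable with respect to $A'+s\hp$.
\end{prop}
\begin{proof}
Write $G=G_F$ and $E=E_F$. Let $E'\subset E$ be saturated, of rank strictly between $0$ and $r$. Put $\delta:=[\bar v(E')]_2\in\frac1rH^2(Y,\bz)$. We must show $(A'+s\hp)\cdot\delta<0$.

Let $\eta$ be the generic point of $\p^1$. The functor $\Phi$ restricts to an equivalence between the genus one curves over $\eta$, and $G_\eta$ has finite length. So on the geometric generic fiber, $E$ is an iterated extension of transforms of points. These are simple bundles, hence stable, and they all have the same slope. Therefore $\hp\cdot\delta\leq0$.

Suppose $\hp\cdot\delta<0$, so that $\hp\cdot\delta\leq-1/r$. Fix $s_1$ with $A'+s_1\hp$ ample. The $E_F$ form a bounded family, so $(A'+s_1\hp)\cdot\delta$ has an upper bound independent of $F$ and $E'$. This settles the case for $s\gg0$.

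Suppose $\hp\cdot\delta=0$. Then $E'_\eta$ and $(E/E')_\eta$ are again, geometrically, iterated extensions of transforms of points. So $E'_\eta=\Phi(T)$ for a subsheaf $0\neq T\subsetneq G_\eta$. Among the subsheaves $G'\subset G$ with $G'_\eta=T$, choose one with maximal $\chi_D(G')$. We claim that $G'$ and $G/G'$ satisfy (\ref{van}).

The groups $\Hom(\U_y,G')$ and $\Hom(G/G',\U_y)$ vanish because $G$ satisfies (\ref{van}). Suppose $I\neq0$ is the image of a map $G'\ra\U_y$. By (\ref{noteff}) we have $I\neq\U_y$, so $\chi_D(I)<0$. The kernel then has generic fiber $T$ and larger $\chi_D$ than $G'$, a contradiction. Likewise, the image $I\neq0$ of a map $\U_y\ra G/G'$ is a proper quotient of $\U_y$, so $\chi_D(I)>0$. Its preimage in $G$ contradicts the maximality. This proves the claim.

Thus $\Phi(G')$ is a subbundle of $E$ that agrees with $E'$ generically. So $E'=\Phi(G')$, and
\[A\cdot\delta=-\langle(1,D,0),v(G')\rangle=\chi_D(G')<0.\]
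There are finitely many possible classes $c_1(G')$, and lowering $\chi(G')$ by one subtracts $\hp$ from $\delta$. So all these $\delta$ lie in $\Sigma-\bz_{\geq0}\hp$, for a finite set $\Sigma$ on which $A$ is negative. Hence $(A'+s\hp)\cdot\delta=A'\cdot\delta<0$ for $A'$ close to $A$.
\end{proof}

\begin{lemma}\label{gen}
In Proposition \ref{stab} we can take $A'$ to be $\iota$-invariant with $A'\cdot\hp=1$, and such that no nonzero $\delta\in\Pic(Y)$ with $\delta^2\geq-C_0$ is orthogonal to both $A'$ and $\hp$.
\end{lemma}
\begin{proof}
Let $\delta\in\Pic(Y)$ be orthogonal to $\hp$, with $\delta^2\geq-C_0$. Its invariant part has square $\leq0$, so $(\delta-\iota\delta)^2\geq-4C_0$. Let $x\in u^\perp$ be a lift of $\delta$. Then $x-\iota x$ is an anti-invariant class in $\Pic(X)$ with the same square as $\delta-\iota\delta$. It vanishes by (X2), so $\delta$ is invariant.

Let $\varphi_0$ be the primitive class proportional to $\hp$. The classes $\delta$ in question form finitely many cosets of $\bz\varphi_0$. Nonzero multiples of $\varphi_0$ are not orthogonal to $A'$. Any other coset $\delta+\bz\varphi_0$ is excluded by the condition $A'\cdot\delta\notin(A'\cdot\varphi_0)\bz$. This condition is open and dense among invariant classes with $A'\cdot\hp=1$.
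\end{proof}

\section{Proof of the main theorem.}\label{proof}

\subsection{The real degeneration.}
Fix $A'$ as in Lemma \ref{gen}. Put $\theta:=A'-\frac12(A')^2\hp$, so that $\theta^2=0$ and $\theta\cdot\hp=1$. Since $Y$ has Picard rank 20, the real and imaginary parts of its period span a rational plane. Let $h,\rho\in H^2(Y,\bz)$ be an orthogonal basis of this plane. The classes $h,\rho$ are anti-invariant, and $\theta,\hp$ are invariant. For $y\gg0$ we have the K\"ahler class
\[\omega_y:=\theta+\tfrac12y^2\rho^2\,\hp,\qquad\omega_y^2=y^2\rho^2.\]

Let $g_y$ be the hyperk\"ahler metric in this class. Let $I,J,K$ be its complex structures, where $I$ is that of $Y$. We choose $J$ and the sign of $\rho$ so that the three K\"ahler forms satisfy
\[[\omega_I]=\omega_y,\qquad[\omega_J]\in\br_{>0}h,\qquad[\omega_K]=-y\rho.\]
By the uniqueness in Yau's theorem, $\iota$ is an isometry of $g_y$. It negates $\omega_J$, so it is antiholomorphic for $J$. The K3 surface $(Y,J)$ is polarized by $h$. Its period is $[\omega_I-i\omega_K]=\Omega(iy)$, where
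\[N:=\hp\wedge\rho,\qquad\Omega(z):=e^{zN}\theta=\theta+z\rho-\tfrac12z^2\rho^2\,\hp.\]

\begin{lemma}\label{short}
There is $y_0$ such that for $\operatorname{Im}z>y_0$, no nonzero $\delta\in H^2(Y,\bz)$ with $\delta^2\geq-C_0$ is orthogonal to both $h$ and $\Omega(z)$.
\end{lemma}
\begin{proof}
Let $\delta$ be such a class, with $z\notin\br$. Let $\delta_1=a_1\theta+a_2\rho+a_3\hp$ be its orthogonal projection to the span of $\theta,\rho,\hp$. The $a_i$ have bounded denominators. The class $\delta-\delta_1$ is orthogonal to $h,\theta,\rho,\hp$, so it has square $\leq0$. Hence $\delta_1^2\geq-C_0$. The condition $\delta\cdot\Omega(z)=0$ reads
\[\tfrac12a_1\rho^2z^2-a_2\rho^2z-a_3=0.\]
If $a_1=0$, then $\delta_1=0$, which contradicts Lemma \ref{gen}. Otherwise $(\operatorname{Im}z)^2=-\delta_1^2/(a_1^2\rho^2)$, and this is bounded.
\end{proof}

In particular no $(-2)$-class is orthogonal to $h$ and $\Omega(z)$. By the global Torelli theorem, $\Omega$ is the period map of a family of marked K3 surfaces $Y_z$, $\operatorname{Im}z>y_0$, on which $h$ is ample. Moreover, a Hodge isometry between two members that preserves $h$ comes from a unique isomorphism. We have $Y_{iy}=(Y,J)$.

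Choose $m_0>0$ such that $e^{m_0N}$ is integral and congruent to the identity modulo $r$. This isometry fixes $h$ and takes $\Omega(z)$ to $\Omega(z+m_0)$. So the family descends to a punctured disc $\Delta^*$ with coordinate $t=e^{2\pi iz/m_0}$. Its monodromy is $e^{\pm m_0N}$, and it preserves the type of $\sP$. The scalar $\pm m_0$ does not affect weight filtrations. Also $N^2\theta=-\rho^2\hp\neq0$.

The complex conjugate of $Y_z$ has period $\overline{\Omega(z)}$ and ample class $-h$. We have
\[\iota\,\overline{\Omega(z)}=\Omega(-\bar z),\qquad\iota(-h)=h,\qquad\iota N\iota=-N.\]
So the Torelli theorem gives an antiholomorphic involution $\sigma$ of the family over $\Delta^*$, covering $t\mapsto\bar t$ and acting on cohomology as $\iota$. On $Y_{iy}=(Y,J)$ it equals $\iota$. This is our real degeneration of type III. The points $z=iy$ correspond to $t>0$.

\subsection{The unitary locus.}
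Let $\mi_y$ be the moduli space of irreducible $g_y$-anti-self-dual connections on $\sP$. A connection is anti-self-dual if and only if it is Hermitian-Einstein for $I$, and the same holds for $J$. The Kobayashi-Hitchin correspondence \cite{DK,RS} therefore gives diffeomorphisms
\begin{equation}\label{KH}
\mn(Y,\omega_y)\cong\mi_y\cong\mn_t,\qquad t=e^{-2\pi y/m_0}.
\end{equation}
Here $\mn(Y,\omega_y)$ is the moduli space of $\omega_y$-stable $\PGL_r$-bundles of type $\sP$ on $(Y,I)$. These maps identify the universal bundles as topological bundles.

\begin{proof}[Proof of Theorem \ref{main} (1)]
The isometry $\iota$ acts on $\mi_y$ by pullback. On the left of (\ref{KH}), this is the pullback of holomorphic bundles. For $J$, the map $\iota=\sigma$ exchanges the $(1,0)$ and $(0,1)$ parts of a unitary connection. So on the right the action is $E\mapsto\sigma^*\overline{E}^\vee$. It is antiholomorphic, and hence its fixed locus $\mn_t^u$ is a manifold of real dimension $2n$.

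By Proposition \ref{stab}, $F\mapsto\p(E_F)$ is a holomorphic map $M\ra\mn(Y,\omega_y)$ for $y\gg0$. It is an injective immersion, by Lemma \ref{cover} and because $\Phi$ is an equivalence. By (\ref{inv}) its image lies in the fixed locus. Since $M$ is compact and connected of real dimension $2n$, the image is a connected component of $\mn_t^u$.
\end{proof}

\subsection{The computation of the weight filtration.}

\begin{lemma}\label{JH}
Consider either $(Y_z,h)$ with $\operatorname{Im}z>y_0$, or $(Y,\omega_y)$ with $y>y_0$. Let $E$ be a slope semistable torsion-free twisted sheaf with $\bar v(E)=\hv$. Let $E_i$ be the reflexive hulls of its Jordan-H\"older factors. Then $[\bar v(E_i)]_2=0$ for all $i$.
\end{lemma}
\begin{proof}
Write $\bar v(E_i)=(r_i,\delta_i,s_i)$. The class $\delta_i$ has type $(1,1)$ and is orthogonal to the K\"ahler class. So $\delta_i^2\leq0$. It is also orthogonal to $h$ and $\Omega(z)$, where $z=iy$ in the second case.

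From $\bar v(E_i)^2\geq-2$ we get $s_i\leq\delta_i^2/2r+1$. On the other hand $\sum s_i\geq-\beta^2/r$. Hence $\delta_i^2\geq-2\beta^2-2r^2$. So $r\delta_i$ is an integral class of square $\geq-C_0$, and it vanishes by Lemma \ref{short}.
\end{proof}

It follows that $\mn(Y,\omega_y)$ does not depend on $y\gg0$. Indeed, a bundle that is stable for one value of $y$ and not for another is strictly semistable for some value. By Lemma \ref{JH} it then has a subsheaf of smaller rank that has the same slope for every $y$, a contradiction.

Let $\E$ be the universal bundle on $Y\times\mi_y$. The class $\bch(\E):=\ch(\E)e^{-c_1(\E)/r}$ is well defined for a projective bundle, and its components generate the rational characteristic classes. So $R^*(\mn_t)$ is generated by the classes
\[\tau_m(x):=\Big[\int_Yx^\vee\sqrt{\td_Y}\;\bch(\E)\Big]_{2m},\qquad x\in H^*(Y),\ m\geq1.\]
Let $\mathbb A$ be the symmetric algebra on $\bigoplus_{m\geq1}H^*(Y)$, with the $m$-th copy in degree $2m$. Let $\mathfrak a$ be the kernel of $\tau:\mathbb A\ra R^*(\mn_t)$. By (\ref{KH}) and the previous paragraph, $\mathfrak a$ does not depend on $y$. Operators on $H^*(Y)$ act on $\mathbb A$ as derivations. The next argument is in the spirit of Verbitsky \cite{Ve}.

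\begin{lemma}\label{sl2}
The ideal $\mathfrak a$ is stable under the Lie algebra $\mathfrak{sl}_2$ generated by $N=\hp\wedge\rho$ and $\theta\wedge\rho$.
\end{lemma}
\begin{proof}
Give the $m$-th copy of $H^*(Y)$ the Mukai Hodge structure of $Y_{iy}$, twisted to have weight $2m$. The class $\bch(\E)$ is algebraic on $Y_{iy}\times\mn_t$, so $\tau$ is a morphism of mixed Hodge structures. Hence $\mathfrak a$ is a Hodge substructure of $\mathbb A$, and $\mathfrak a_\br$ is stable under the infinitesimal Weil operator. That operator is a nonzero multiple of
\[\omega_y\wedge\rho=\theta\wedge\rho+\tfrac12y^2\rho^2N.\]
Taking two values of $y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Lemma \ref{sl2}, $N$ descends to $R^*(\mn_t)$ and $\tau$ is a surjection of $\mathfrak{sl}_2$-modules. So the weight filtration of $R^*(\mn_t)$ is the image of that of $\mathbb A$.

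On $H^*(Y)$, the operator $N$ has one Jordan block of size 3, spanned by $\theta,\rho,\hp$, and is zero on the orthogonal complement. Its weight filtration is the flag
\begin{equation}\label{flag}
\bq\hp\subset\hp^{\perp}\subset H^*(Y).
\end{equation}
Let $\varepsilon(x)=-1,0,1$ according to the first step of (\ref{flag}) that contains $x$. Then $W_{2k}=W_{2k+1}$ is spanned by the products $\prod\tau_{m_i}(x_i)$ with $\sum(m_i+\varepsilon(x_i))\leq k$.

We now restrict to $M$. Let $\G$ be the family of the $G_F$ on $X\times M$ obtained from $\F$. By Grothendieck-Riemann-Roch, the Mukai vector of $\Phi(\G)$ is $(\kappa\otimes1)v(\G)$. Since $\kappa(v)=\hv$, its component in $H^2(Y\times M)$ is pulled back from $M$. Write this component as $-r\alpha$. Then
\[\sqrt{\td_Y}\;\bch(\E)\big|_{Y\times M}=(\kappa\otimes1)\big(v(\G)\big)\,e^{\alpha}.\]
As $\kappa$ is an isometry, the projection formula gives
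\begin{equation}\label{res}
\tau_m(\kappa x)\big|_M=t^\alpha_m(\Psi x),\qquad\Psi x:=(\psi f)_*\big(x^\vee\sqrt{\td_X}\,\ch(f^*L)\big),
\end{equation}
for all $x\in H^*(X)$.

Consider the flag $H^4(X)\subset H^{\geq2}(X)\subset H^*(X)$, which is $\bq\pt\subset\pt^\perp\subset H^*(X)$. The map $\kappa$ takes it to (\ref{flag}). The map $\Psi$ takes its steps onto $H^4(S)$, $H^{\geq2}(S)$ and $H^*(S)$. So (\ref{res}) gives $W_{2k}|_M=C^\alpha_k$.

Finally, $[\bch(\E)]_2=0$ gives $\tau_1(\pt)=0$. Since $\kappa(u)=-\pt$, we get $t^\alpha_1(\Psi u)=0$. We also have $\Psi u\in H^{\geq2}(S)$ and $[\Psi u]_2\cdot\beta=-r\neq0$. Thus $\alpha$ is admissible, and $C_k^\alpha=P_k$ by Lemma \ref{norm}.
\end{proof}

\subsection{The compact case.}

\begin{proof}[Proof of Theorem \ref{main} (3)]
We first check that
\[v=\big(0,\ f^*\beta,\ 2\chi+(2L+K)\cdot\beta\big)\]
is primitive. A prime dividing $v$ divides $\beta$, since invariant classes are pullbacks. So it divides $2\chi$. It divides $H\cdot\beta$, hence not $\chi$. So it equals 2, which is excluded by the assumption.

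Let $t\in\Delta^*$ be arbitrary. Let $E$ be a slope semistable torsion-free twisted sheaf on $Y_t$ with $\bar v(E)=\hv$. We claim that $E$ is a slope stable vector bundle. By Lemma \ref{JH},
\[\bar v(E_i)=a_i\hv+c_i\pt,\qquad a_i>0,\quad\sum a_i=1.\]
Here $\sum c_i\geq0$ is the total colength of the Jordan-H\"older factors in their reflexive hulls. Applying $\kappa^{-1}$ shows that $a_iv-c_iu$ is integral. Pairing with $(0,\varphi,0)$ gives $\ell a_i\in\bz$. Then $\ell c_i\in\bz$, because $u$ is primitive. From $\bar v(E_i)^2=2a_i^2\beta^2-2a_ic_ir\geq-2$ and (D1) we get
\[c_i\leq\frac{a_i^2\beta^2+1}{a_ir}\leq\frac{n\ell}{r}=\frac nq<\frac1\ell.\]
So all $c_i\leq0$, and therefore all $c_i=0$. Since $v$ is primitive, there is only one factor, and it is locally free. This proves the claim.

Thus $h$ is general for the primitive vector $\hv$, and $\mn_t$ is the whole moduli space of semistable twisted sheaves with this vector. By \cite{Yo1}, it is a connected projective hyperk\"ahler manifold of $K3^{[n]}$-type, and $H^2(\mn_t)=\tau_1(\hv^\perp)$. By Markman's theorem \cite{Ma} (see \cite{Bu} for the twisted case), its cohomology is generated by the K\"unneth components of the Chern character of a universal family. This character differs from $\bch(\E)$ by the exponential of a class of degree 2, and $H^2(\mn_t)\subset R^*(\mn_t)$. Hence $R^*(\mn_t)=H^*(\mn_t)$.

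The relative moduli space of stable $\PGL_r$-bundles over $\Delta^*$ is separated. It is smooth over $\Delta^*$, since $H^2(\operatorname{ad}E)=0$. Its fibers are compact and connected, so it is proper. It carries a universal bundle, so the $\tau_m$ are maps of local systems. Hence the monodromy on $H^*(\mn_t)$ is the exponential of the derivation $\pm m_0N$, and $W$ is the weight filtration of the limit mixed Hodge structure.
\end{proof}

\appendix
\section{The proof of Lemma \ref{vol}.}\label{app}

We use the notation of \S\ref{nocx}; the letters of \S3 and \S4 are free again. It suffices to work over a general net $B\subset|dH|$. Since $d\geq4$, all its curves are integral. The singular ones have one node, two nodes or one cusp, and the net is versal for these singularities.

The singular points form a smooth connected curve $\Gamma\subset S\times B$ of class $((d-1)H+\xi)^3$, which normalizes the discriminant. Let $n_1$ be the degree of the discriminant. Let $n_2$ and $n_c$ be the numbers of binodal and cuspidal curves. We have the classical formulas
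\begin{gather*}
n_1=3(d-1)^2,\qquad\nu:=(dH+\xi)\cdot\Gamma=3(d-1)(2d-1),\\
n_c=2(\nu+K_S\cdot\Gamma)=12(d-1)(d-2),\qquad n_1^2-2n_2=\nu+3n_c.
\end{gather*}
The last one is Pl\"ucker's formula for the discriminant, whose class is $\nu-n_1$.

Let $\pi:J_\chi\ra B$ be the relative compactified Jacobian of sheaves with Euler characteristic $\chi$. It is smooth, and equals $M|_B$ when $(d,\chi)=1$. The class $\vartheta$ is defined for every $\chi$. On $J:=J_0$ it is the class of the theta divisor $\Theta$.

\subsection{Reduction to $\chi=0$.}
Let $\mathcal C\ra B$ be the universal curve and put $U:=\mathcal C\setminus\Gamma$. The map $H^*(B)\ra H^*(U)$ is injective. Indeed, $\Gamma$ has codimension 2, and $\xi^2\in H^4(\mathcal C)$ is nonzero and not a multiple of $[\Gamma]$, because $\xi^3=0\neq\xi\cdot\Gamma$.

Over $U$ the family has a section $x$ in its smooth locus. Tensoring by $\mo(\chi x)$ identifies $J_0\times_BU$ with $J_\chi\times_BU$. For $j\in\bz$, let $\Theta_j$ be the pullback of $\Theta$ under tensoring by the degree zero line bundle $\mo(j(dx-H))$. It is a determinant of cohomology, so it is a polynomial in $j$. Its value at $j=\chi/d$ corresponds to $\vartheta$.

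We have $\pi_*e^{\Theta_j}=\pi_*e^\Theta$ for all integers $j$, hence for all rational $j$. So $\pi_*e^\vartheta=\pi_*e^\Theta$. Write this class as $1+v_1\xi+v_2\xi^2$.

\subsection{The critical locus.}
Let $Z\subset S\times J$ consist of the pairs $(x,F)$ such that $F$ is not invertible at the point $x$ of its support. Let $\mathcal C'\ra\Gamma$ be the family of curves blown up at $x$. It has genus $g-1$ and $2n_2$ nodal fibers. Pushforward of sheaves identifies its compactified Jacobian with $\pi':Z\ra\Gamma$, compatibly with the theta divisors.

Up to smooth factors, the local structure of $\pi$ depends only on the singularities and the stalks of $F$, see \cite{FGS}. It is a product of copies of the model for a Weierstrass cubic. This model is $(u,v)\mapsto uv$ at a node, and $(u,v,a)\mapsto(a,v^2-u^3-au)$ at a cusp. So $Z$ is smooth, and $i:Z\ra J$ is an immersion of codimension 2. Its double locus $Z_2$ is transverse and consists of $n_2$ Jacobians of dimension $g-2$.

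Let $\mathbb E=\mo_B(1)^{\oplus g}$ be the Hodge bundle. The action of the Jacobian gives an exact sequence
\begin{equation}\label{tan}
0\ra\pi^*\mathbb E^\vee\ra T_J\ra\pi^*T_B\ra i_*\mathcal L\ra0,
\end{equation}
where $\mathcal L$ is a line bundle pulled back from $\Gamma$. The cokernel is read from the local models. The kernel is reflexive and agrees with $\pi^*\mathbb E^\vee$ outside codimension 2. Let $\mathsf N$ be the normal bundle of $i$.

\begin{lemma}\label{nb}
The class $c_1(\mathsf N)$ is pulled back from $\Gamma$. The class $c:=c_2(\mathsf N)$ vanishes on the preimage of $Z_2$, and
\[\pi'_*(e^\Theta c)=(3n_c-\nu)[\mathrm{point}],\qquad\pi'_*(e^\Theta c^j)=0\quad(j\geq2).\]
\end{lemma}
\begin{proof}
Near $Z$, the universal sheaf is presented by a $2\times2$ matrix. In the local models its four entries are part of a coordinate system. Hence
\[\mathsf N=\mathcal Hom(\mathcal T_1,\mathcal T_0)/T_S,\qquad\mathcal T_j=\Tor^S_j(F,\mo_x).\]
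Let $\Delta\subset\mathcal C'$ be the exceptional divisor. It is a smooth double cover of $\Gamma$, branched at the $n_c$ cusps. If $F$ is the pushforward of $F'$, then
\[\mathcal T_0=H^0(F'|_\Delta),\qquad\mathcal T_1=H^0\big(F'\otimes\Omega_{\p(T_xS)}(1)|_\Delta\big).\]

After base change to $\Delta$, the exceptional divisor becomes a sum of two sections $x_1+x_2$. Put $\zeta:=c_1(F'_{x_1})-c_1(F'_{x_2})$. The Chern roots of $\mathcal Hom(\mathcal T_1,\mathcal T_0)$ are $0,0,\zeta,-\zeta$, up to classes from the base curve. So $c_1(\mathsf N)$ comes from the base, and $c=-\zeta^2+\zeta\epsilon$ with $\epsilon\in H^2(\Delta)$. The class $\zeta$ is algebraically trivial on the Jacobians lying over $Z_2$, so $c$ vanishes there.

Tensoring by $\mo(j(x_1-x_2))$ pulls $\Theta$ back to
\[\Theta-j\zeta-\tfrac12j^2(x_1-x_2)^2[\mathrm{point}]+j\epsilon',\qquad\epsilon'\in H^2(\Delta),\]
by Riemann-Roch. It does not change $\pi'_*e^\Theta$. Comparing powers of $j$ gives
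\[\pi'_*(e^\Theta\zeta)\in H^2(\Delta),\qquad\pi'_*(e^\Theta\zeta^2)=(x_1-x_2)^2[\mathrm{point}],\qquad\pi'_*(e^\Theta\zeta^j)=0\ \ (j\geq3).\]

The curve $\Delta\subset\p(T_S|_\Gamma)$ is cut out by a section of $\mo(2)\otimes\mo(dH+\xi)$. Its self-intersection on $\mathcal C'$ is
\[\deg\mo(-1)|_\Delta=-(2K_S\cdot\Gamma+\nu)=\nu-n_c.\]
Since $x_1\cdot x_2=n_c$, we get $(x_1-x_2)^2=2(\nu-n_c)-4n_c=2(\nu-3n_c)$. Dividing by the degree of $\Delta\ra\Gamma$ proves the lemma.
\end{proof}

\subsection{The proof.}
The divisor $\Theta$ is relatively ample and contains no fiber \cite{So}. By (\ref{tan}), $K_J$ is pulled back from $B$. So Kodaira vanishing gives $R\pi_*\mo(\Theta)=\mo_B$. By Grothendieck-Riemann-Roch and (\ref{tan}),
\begin{equation}\label{grr}
\pi_*\big(e^\Theta\td(i_*\mathcal L)^{-1}\big)=\td(\mathbb E^\vee)^{-1}=\exp\Big(\frac g2\xi+\frac g{24}\xi^2\Big).
\end{equation}

Products of two classes from $H^2(\Gamma)$ vanish. So the part of $\ch(i_*\mathcal L)$ of even codimension is $i_*(1-\frac c{12}+\cdots)$, where the dots stand for a power series in $c$ divisible by $c^2$. Since $\log\td=\frac{\ch_1}2-\frac{\ch_2}{12}+\frac{\ch_4}{120}-\cdots$, we get
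\[-\log\td(i_*\mathcal L)=i_*\Big(\frac1{12}+\frac c{1440}+\cdots\Big).\]
We exponentiate, using $(i_*1)^2=i_*c+2[Z_2]$ and the vanishing of $c$ over $Z_2$:
\[\td(i_*\mathcal L)^{-1}=1+i_*\Big(\frac1{12}+\frac c{240}+\cdots\Big)+\frac{[Z_2]}{144}.\]

Write $\pi'_*e^\Theta=1+v_1'[\mathrm{point}]$. By (\ref{grr}) and Lemma \ref{nb},
\[v_1+\frac{n_1}{12}=\frac g2,\qquad v_2+\frac{v_1'}{12}+\frac{3n_c-\nu}{240}+\frac{n_2}{144}=\frac{g^2}8+\frac g{24}.\]
The Hodge bundle of $\mathcal C'$ is the kernel of $\mathbb E|_\Gamma\ra\omega_{\mathcal C/B}|_\Gamma$, so it has degree $gn_1-n_c/2$. The computation that gave $v_1$, applied to $\pi'$, gives
\[v_1'+\frac{2n_2}{12}=\frac{gn_1}2-\frac{n_c}4.\]
Substituting, we obtain
\begin{align*}
v_2-\frac{v_1^2}2&=\frac g{24}+\frac{n_c}{48}-\frac{n_1^2-2n_2}{288}-\frac{3n_c-\nu}{240}\\
&=\frac g{24}+\frac{\nu-3n_c}{1440}=\frac{d-1}{160}.
\end{align*}
This is the coefficient of $\xi^2$ in $\log\pi_*(e^\vartheta)$.\qed

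\end{document}
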